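# Global rigidity of frameworks on arbitrary lines and on algebraic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cruickshank, Mohammadi, Motwani, Nixon and Tanigawa characterised generic global rigidity for frameworks whose vertices lie on lines in general position. We give a characterisation for every arrangement of lines in every dimension. We also give one for every arrangement of irreducible algebraic curves in the plane, and for curves in $\mathbb R^d$ that lie on no quadric. This answers, for algebraic curves in the plane, their question about circles and general curves. For lines, global rigidity is a generic property outside one explicit degeneracy, in which it can fail to be generic.

## 1. Introduction

### 1.1 Setting and previous work

Let $d\ge2$. A *curve* is an irreducible one-dimensional real algebraic subset of $\mathbb R^d$, and an *arc* is an open interval in its smooth part. Let $G=(V,E)$ be a finite simple graph with a curve $C_v$ assigned to each vertex. Different vertices may have the same curve.

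A *framework* is a point $p\in\mathcal C=\prod_v C_v$. Two frameworks are *equivalent* if the functions $f_{uv}(x)=|x_u-x_v|^2$, $uv\in E$, take the same values on them. Let $\Gamma$ be the group of isometries of the affine span of the curves that map each $C_v$ onto itself. Then $p$ is *globally rigid* if every equivalent framework lies in $\Gamma p$.

Fix a countable real closed field $k\subset\mathbb R$ over which the curves are defined. A framework $p$ is *generic* if $\operatorname{trdeg}_k k(p)=|V|$. The graph is *generically globally rigid* if all its generic frameworks are globally rigid. For lines these are the notions of [6].

The best previous result I know of is the following.

**Theorem** (Cruickshank, Mohammadi, Motwani, Nixon and Tanigawa [6]). *Suppose that the curves form a set of at least two lines in general position: no two are parallel or perpendicular, and no line has the same closest point to two others. A generic framework of a connected graph $G$ is globally rigid if and only if every component of every $G-e$ contains a cycle using at least two lines, and every component of every $G-v$ uses at least two lines.*

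That paper also treats disconnected graphs, and asks in its Section 8 about circles and general curves. Earlier, Guler, Jackson and Nixon [9] characterised global rigidity in the plane under generic linear constraints, and [5] treated local rigidity. See [7] for a recent account of linearly constrained frameworks.

### 1.2 Definitions

A set of curves is *aligned* if it consists of parallel lines or of coaxial circles, with repetitions allowed. Coaxial circles are orbits of the rotations about one affine subspace of codimension two, the *axis*. In the plane they are concentric circles. A *mirror* of an aligned set is a hyperplane perpendicular to the lines, or containing the axis. A subgraph is aligned if its curves are.

An edge $uv$ is *perpendicular* if $C_u,C_v$ are lines with orthogonal directions. Its *foot* at $u$ is the point of $C_u$ onto which $C_v$ projects.

An edge is *degenerate* if, on some product of arcs with parameters $s,t$, its function $f$ satisfies
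$$\alpha(s)\,\partial_sf+\beta(t)\,\partial_tf=0$$
with analytic $\alpha,\beta$ that are not both identically zero. We call $G$ *admissible* if every degenerate edge is aligned or perpendicular. Admissibility is automatic for lines, for plane curves, and for curves lying on no quadric (Lemma 13).

A *Dixon graph* is a bipartite graph whose edges are all perpendicular, with only one foot at each vertex. A cycle is *balanced* if it is aligned or Dixon. A graph is *balanced* if all its cycles are.

A *local symmetry* is a tuple $(\phi_v)_{v\in V}$, where $\phi_v$ is an analytic diffeomorphism between arcs of $C_v$, such that
$$|\phi_u(x)-\phi_v(y)|=|x-y|\quad\text{identically, for every }uv\in E.$$
It is a *patchwork* if each $\phi_v$ is the restriction of an isometry preserving $C_v$. It is *trivial* if all the $\phi_v$ are restrictions of one element of $\Gamma$.

A vertex $w$ is an *apex* if some element of $\Gamma$ acts nontrivially on $C_w$ and fixes $C_v$ pointwise for all $v\ne w$. For lines, this means that $C_w$ is perpendicular to a hyperplane containing the lines of all other vertices.

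### 1.3 New results

Aligned graphs and disconnected graphs are handled by the elementary Proposition 5. **In Theorems 1–4, $G$ is connected, has at least two vertices, and is not aligned.**

**Theorem 1.** *An admissible graph $G$ with no apex is generically globally rigid if and only if:*

- **(R)** *for every edge $e$, every component of $G-e$ is unbalanced;*
- **(P)** *whenever a component $H$ of some $G-v$ is aligned, $C_v$ lies in a mirror of $H$;*
- **(S)** *every local symmetry is trivial.*

For lines, (S) becomes linear algebra. A *cluster* is a component of the graph obtained by deleting all perpendicular edges. A cluster $K$ is *reversible* if there are points $o_v\in C_v$, $v\in K$, such that

- $o_v$ is the foot of every perpendicular edge at $v$, and
- $o_u-o_v$ is orthogonal to $C_u$ and $C_v$ for every non-perpendicular edge $uv$ of $K$.

Its *reversal* reflects $C_v$ in $o_v$ for $v\in K$ and is the identity at all other vertices.

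**Theorem 2 (lines).** *Let the $C_v$ be arbitrary lines in $\mathbb R^d$, and suppose there is no apex. A generic framework is globally rigid if and only if (R) and (P) hold and the reversal of every reversible cluster is trivial. For lines with rational data this can be tested in polynomial time.*

**Theorem 3 (curves).** *Suppose that $d=2$, or that no $C_v$ lies on a quadric hypersurface. Let $p$ be generic.*

1. *If there is no apex, $p$ is globally rigid if and only if (R) and (P) hold and every patchwork is trivial.*
2. *If no $C_v$ is a line, $p$ is globally rigid if and only if every component of every $G-e$ contains a non-aligned cycle and no component of any $G-v$ is aligned.*
3. *If no $C_v$ is a line and no edge is aligned, $p$ is globally rigid if and only if $G$ has minimum degree at least two and is not a cycle.*
4. *If there is an apex and some $C_v$ is not a line, $p$ is not globally rigid.*

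Part 2 covers all arrangements of circles in the plane. Part 3 covers, for example, any number of vertices on one non-circular ellipse.

**Theorem 4**, stated in Section 6, characterises generic global rigidity for lines with apexes allowed. It completes the classification for lines and for plane curves. Apexes need a separate statement, because Example 14 shows that global rigidity is then not always a generic property.

For $d\ge3$ there are other degenerate pairs of curves (see [1]), and we make no claim about them.

The proof does not use the inductive construction of [6]. We extend a pair of equivalent generic frameworks to a local analytic map, as in Connelly [4], and show that this map acts on each vertex separately.

## 2. Preliminaries

We use standard facts of real algebraic geometry [2].

- Generic frameworks are dense among frameworks consisting of smooth points.
- A polynomial over $k$ that vanishes at a generic point vanishes on $\mathcal C$.
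- A semialgebraic subset of $\mathcal C$ defined over $k$ that contains a generic point contains a neighbourhood of it.
- At a generic point, the Jacobian rank of polynomials over $k$ equals the transcendence degree of their values.
- The $k$-points of a semialgebraic set defined over $k$ are dense in it.

On parallel lines we use a common linear coordinate $t$ of unit speed. On coaxial circles we use the common angle $t$. An aligned edge has
$$f_{uv}=(t_u-t_v)^2+\text{const}\qquad\text{or}\qquad f_{uv}=A-B\cos(t_u-t_v),\quad B>0.$$
So its length determines $t_u-t_v$ up to sign. Every local symmetry of an aligned edge is therefore one map $t\mapsto\pm t+\tau$ applied at both ends. These maps are induced by isometries.

A perpendicular edge with feet $c,c'$ has
$$f_{uv}=(t_u-c)^2+(t_v-c')^2+\text{const}.$$

**Proposition 5.** *Let $p$ be generic.*

1. *If $G$ is connected and aligned, with $|V|\ge2$, then $p$ is globally rigid if and only if $G$ is an edge or is 2-connected.*
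2. *In general, $p$ is globally rigid if and only if it is globally rigid on each component $G_i$, and every element of the group $\Gamma_i$ of $G_i$, extended by the identity at all other vertices, is induced by $\Gamma$.*

*Proof.* (1) This is the folklore one-dimensional argument. An equivalent framework satisfies $t'_u-t'_v=\pm(t_u-t_v)$ on each edge. By genericity the sign is constant around each cycle, hence on each block. At a cut vertex, one side can be reflected.

(2) Sufficiency is immediate, as is the necessity of the first condition. Suppose $p$ is globally rigid and $\gamma\in\Gamma_i$ is defined over $k$. For $u\in G_i$ and $v\notin G_i$ we have $|\gamma p_u-p_v|=|p_u-p_v|$. By genericity this identity holds on $C_u\times C_v$, and by density it holds for all $\gamma\in\Gamma_i$. A distance-preserving map between subsets of Euclidean space extends to an isometry. ∎

For the rest of Sections 2–4, $G$ is connected, admissible and not aligned, and $|V|\ge2$. By admissibility, neither partial derivative of an edge function vanishes on an open set. So both are nonzero at generic points.

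**The group $\Gamma$ is finite.** Otherwise this algebraic group contains a one-parameter subgroup that moves some curve. Differentiating the edge functions along it shows that it moves every curve and that every edge is degenerate. No edge can be perpendicular, because feet are fixed by $\Gamma$. So $G$ would be aligned. In particular, all elements of $\Gamma$ are defined over $k$.

An *infinitesimal flex* is a vector in the kernel of the Jacobian of $(f_e)_{e\in E}$. Along an oriented edge $uv$ it satisfies $\dot t_v=g_{uv}\dot t_u$, where $g_{uv}=-\partial_uf_{uv}/\partial_vf_{uv}$. The *gain* of a path or cycle is the product of the $g_{uv}$ along it. This language, and the necklaces below, come from Zaslavsky's theory of gain graphs [13].

**Lemma 6.** *At a generic point, a cycle has gain $1$ if and only if it is balanced. Hence a connected subgraph has no nonzero infinitesimal flex if it is unbalanced, and has a one-dimensional space of them otherwise.*

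*Proof.* Aligned edges have gain $1$, and perpendicular edges have gain $-(t_u-c)/(t_v-c')$. So balanced cycles have gain $1$.

Conversely, gain $1$ at a generic point implies gain $1$ nearby. Freeze all variables except those of one edge $uv$ of the cycle. Then $g_{uv}$ is a function of $t_u$ times a function of $t_v$. So every edge is degenerate, hence aligned or perpendicular.

If one edge is perpendicular, cancellation of the linear factors forces all edges to be perpendicular, with matching feet. The sign then forces the length to be even. ∎

*Remark.* Lemma 6 corrects Theorem 3.1 in the arXiv version of [6], which is stated for arbitrary lines. A 4-cycle alternating between two perpendicular lines meets the condition given there, but it is flexible: it is part of Dixon's mechanism [8]. The general position case is unaffected.

Any two edges of a 2-connected graph lie on a common cycle. So a balanced 2-connected graph is aligned or Dixon.

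A *leaf block* is a block containing exactly one cut vertex. A *necklace* is an unbalanced graph obtained from a cycle $u_1\dots u_m$, $m\ge2$, by replacing each edge $u_iu_{i+1}$ with a *bead*. A bead is a single edge, or a balanced 2-connected graph containing $u_i$ and $u_{i+1}$. The beads are edge-disjoint and meet only in the *joints* $u_i$.

**Lemma 7.** *Suppose $G$ is unbalanced, has no balanced leaf block, and is not a necklace.*

1. *Condition (R) holds.*
2. *Suppose also that $G$ is 2-connected, and that $G-a$ and $G-b$ are balanced, where $a\ne b$. Then there are three internally disjoint $a$–$b$ paths, any two of which form an unbalanced cycle.*

*Proof.* (1) Suppose $G-uv$ has a balanced component. If $uv$ is a bridge, that component together with $uv$ contains a balanced leaf block. Otherwise $G-uv$ is connected and balanced. It must be a chain of blocks from $u$ to $v$, since any further block would give a balanced leaf block of $G$. Then $G$ is a necklace.

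(2) Divide $G$ into *pieces*: the edge $ab$ if present, and each component $H$ of $G-a-b$ together with its edges to $a$ and $b$. Nonzero flexes of $G-a$ and $G-b$ are proportional on $H$, so they combine to a nonzero flex of its piece. Thus each piece is balanced, and all its $a$–$b$ paths have the same gain.

At least two different gains occur, since $G$ is unbalanced. If exactly two occur, then $G$ is the union of two connected balanced graphs meeting in $\{a,b\}$. By 2-connectivity each is a chain of blocks from $a$ to $b$, so $G$ is a necklace. Hence three gains occur, and we take one path for each. ∎

An analytic function $\phi$ on an interval *has centres $(c,c')$* if $(\phi(t)-c')^2-(t-c)^2$ is constant.

**Lemma 8.** *A function with two different pairs of centres is affine. An affine function with centres $(c,c')$ equals $c'\pm(t-c)$.*

*Proof.* Subtracting the two relations shows that $(c_1'-c_2')\phi(t)-(c_1-c_2)t$ is constant. Here $c_1'\ne c_2'$, since otherwise the pairs coincide. The second claim follows by comparing coefficients. ∎

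A vertex $w$ is *foldable* if some local symmetry is the identity at every other vertex but not at $w$. For example, $w$ is foldable if $C_w$ is a line and the curves of all its neighbours project to one point of it.

## 3. Necessary conditions

**Lemma 9.** *Suppose some generic $p$ is globally rigid. Then $G$ is unbalanced and satisfies (P). If there is no apex, then $G$ has no balanced leaf block.*

*Proof.* If $G$ is balanced, Lemma 6 and the constant rank theorem give infinitely many equivalent frameworks, whereas $\Gamma$ is finite.

Let $H$ be an aligned component of $G-v$. Reflect $H$ in a mirror $\Pi$ through $p_v$. The resulting framework $q$ is equivalent to $p$, so $q=\gamma p$ with $\gamma\in\Gamma$.

Take $w\in H$. The points $p_w$ and $q_w=\gamma p_w$ determine $\Pi$, so $\Pi$ is defined over the real closure of $k(p_w)$. The point $p_v\in\Pi$ is generic over that field. Hence $C_v\subset\Pi$, which proves (P).

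Now suppose there is no apex. Then no equivalent framework differs from $p$ at exactly one vertex, since an element of $\Gamma$ fixing $p_v$ fixes $C_v$ pointwise. This excludes a Dixon leaf block, in which a non-cut vertex can be reflected in its foot. An aligned leaf block is excluded by (P).

Finally, suppose $w$ has only one neighbour $v$. The function $|{\cdot}-p_v|^2$ is proper and bounded below on the real points of the normalisation of $C_w$. Its value at $p_w$ is a regular value, attained only over smooth points of $C_w$. So it is attained an even number of times, and $w$ can be moved alone, a contradiction. ∎

The next proof adapts Hendrickson's parity argument [10]. Our configuration spaces need not be compact, so we must also pair up their ends.

**Lemma 10.** *If there is no apex and some generic $p$ is globally rigid, then $G$ is not a necklace.*

*Proof.* Suppose it is. A 2-connected Dixon bead has a non-joint vertex, which could be reflected alone. So every bead is an edge or is aligned. It follows that $m\ge3$, since otherwise $G$ would be aligned.

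Replace each aligned bead by an edge. This gives an unbalanced cycle on the joints. Every equivalent framework of this cycle extends to $G$, by applying a map $t\mapsto\pm t+\tau$ to each aligned bead. Every $\gamma\ne1$ in $\Gamma$ moves the curves of at least two joints, because there is no apex and $\gamma$ moves all or none of the curves of an aligned bead.

Let $f_i=f_{u_iu_{i+1}}$ and $\ell_i=f_i(p)$. By Lemma 6 the $\ell_i$ are algebraically independent over $k$. Let $\widetilde C_i$ be the set of real points of the normalisation of $C_{u_i}$. It is a one-manifold mapping properly to $C_{u_i}$, and the action of $\Gamma$ lifts to it. Put
$$X=\Big\{x\in\prod_i\widetilde C_i:\ f_i(x)=\ell_i\text{ for }i<m\Big\},\qquad h=f_m-\ell_m .$$

By the semialgebraic Sard theorem, $X$ is a one-manifold and the zeros of $h$ on $X$ are simple. The fixed set of any $\gamma\ne1$ is defined over $k$ and has dimension at most $m-2$, so it misses $X$. Thus $X/\Gamma$ is a finite union of circles and open intervals.

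Along an end of $X$, all joints go to infinity at bounded mutual distance. They follow half-branches $\beta=(\beta_1,\dots,\beta_m)$ of their curves, with a common limiting unit direction $\xi$. Parametrise these by $\beta_i(s)\cdot\xi=s$. By semialgebraicity, as $s\to\infty$,
$$\beta_i'(s)\to\xi,\qquad \beta_{i+1}(s)-\beta_i(s)\to\delta_i\in k^d,\qquad \delta_i\perp\xi .$$

The function $r\mapsto|\beta_{i+1}(s+r)-\beta_i(s)|^2$ is at least $r^2$. It converges to $r^2+|\delta_i|^2$ in $C^1$ on compact sets. Since the end exists and $\ell_i\notin k$, we have $\rho_i:=\sqrt{\ell_i-|\delta_i|^2}>0$ for $i<m$. So for large $s$ the function takes the value $\ell_i$ exactly twice, near $r=\pm\rho_i$.

The ends with this $\beta$ are therefore indexed by all sign vectors $\epsilon\in\{\pm1\}^{m-1}$. Along the end $(\beta,\epsilon)$,
$$h\longrightarrow\Big(\sum_{i<m}\epsilon_i\rho_i\Big)^2+|\delta_m|^2-\ell_m .$$
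This limit is nonzero by algebraic independence.

An element $\gamma\in\Gamma$ sends $(\beta,\epsilon)$ to $(\gamma\beta,\epsilon)$. Hence $\epsilon\mapsto-\epsilon$ induces a fixed-point-free involution on the ends of $X/\Gamma$, and it preserves the limit of $h$. So the number of ends with positive limit is even. Consequently $h$ has an even number of zeros on $X/\Gamma$.

All zeros of $h$ are generic, so normalisation identifies none of them. The zero given by $p$ is thus accompanied by an equivalent framework outside $\Gamma p$, a contradiction. ∎

By Lemmas 7, 9 and 10, **if there is no apex, one globally rigid generic framework forces (R) and (P).**

Generic global rigidity also forces (S). A local symmetry $\phi$ satisfies $\phi(p)\in\Gamma p$ for a dense set of $p$ in its domain. As $\Gamma$ is finite, $\phi$ agrees with one element of $\Gamma$ on an open set, and hence everywhere by analyticity. This proves necessity in Theorem 1.

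## 4. Sufficiency

### 4.1 Vertices of degree two

The idea of comparing the plane curves traced by two squared distances is used for lines in [6, Lemma 5.3]. We need a version for arbitrary curves. For a fixed vertex $w$, write $F_x(y)=|x-y|^2$, regarded as a function of $y\in C_w$.

**Lemma 11.** *Let $w$ have exactly two neighbours $a,b$. Suppose there are generic pairs $(x_0,z_n)$ and $(x_n,z_n')$ in $C_a\times C_b$, for $n\ge1$, with the $x_n$ distinct. Suppose that for each $n$ the images of $C_w$ under $(F_{x_0},F_{z_n})$ and $(F_{x_n},F_{z_n'})$ share infinitely many points. Then $w$ is foldable or $aw$ is degenerate.*

*Proof.* Let $K$ be the subfield of the complex function field of $C_w$ generated by all $F_x$ with $x\in C_a\cup C_b$. Let $Y$ be the smooth projective curve with function field $K$.

*Step 1: for generic $(x,z)\in C_a\times C_b$, the map $(F_x,F_z)$ is birational from $Y$ to its image.*

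Take a complex point $y$ of $C_w$ that is transcendental over $k(x,z)$. Let $y'$ be a complex point with the same values of $F_x$ and $F_z$. Then $y'$ is algebraic over both $k(x,y)$ and $k(z,y)$. Submodularity of transcendence degree gives
$$2+2\ge3+\operatorname{trdeg}_k k(y,y').$$
So $y'$ is algebraic over $k(y)$, and $x,z$ remain generic over $k(y,y')$. Hence all the generators of $K$ agree at $y$ and $y'$. The map is therefore generically injective on $Y$, and so it is birational.

*Step 2: $Y$ is rational.*

By Step 1 and the hypothesis, $F_{x_n}=F_{x_0}\circ\sigma_n$ for automorphisms $\sigma_n$ of $Y$. The map $x\mapsto F_x$ is a nonconstant polynomial map from $C_a$ to a finite-dimensional space, so it has finite fibres.

Let $\Sigma\subset Y$ be the finite nonempty set of poles of the functions $F_x$, $x\in C_a$. All but finitely many of these functions have pole set exactly $\Sigma$. So infinitely many distinct $F_x$ lie in one orbit of $\operatorname{Aut}(Y\setminus\Sigma)$.

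A smooth affine curve with infinite automorphism group is isomorphic to $\mathbb C$ or $\mathbb C^*$. Let $\zeta$ be the corresponding coordinate on $Y\setminus\Sigma$. Let $T$ be the group of translations of $\zeta$ in the first case, and of scalings in the second.

*Step 3: if infinitely many $F_x$ lie in one $T$-orbit, then $aw$ is degenerate.*

The orbit is a smooth irreducible curve in a finite-dimensional space of Laurent polynomials. By irreducibility of $C_a$, it contains $F_x$ for all but finitely many $x\in C_a$. Along an arc $x(s)$ we therefore have $\partial_sF_{x(s)}=\alpha(s)\,\vartheta F_{x(s)}$, where $\vartheta$ is $\partial_\zeta$ or $\zeta\partial_\zeta$.

On an arc of $C_w$ we can write $\vartheta=\beta(t)\partial_t$. So the real function $\partial_sf_{aw}/\partial_tf_{aw}$ is a function of $s$ times a function of $t$, and $aw$ is degenerate.

*Step 4: the three cases.*

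If $Y\setminus\Sigma\cong\mathbb C^*$, then $T$ has index two in the automorphism group, and Step 3 applies.

Suppose $Y\setminus\Sigma\cong\mathbb C$ and $C_w$ is unbounded. The $F_x$, $x\in C_a$, are polynomials in $\zeta$. As $y\to\infty$ on $C_w$ they tend to infinity and their ratios tend to $1$. So they all have the same leading term, of degree $r\ge1$, say. An automorphism $\zeta\mapsto\lambda\zeta+\mu$ relating two of them has $\lambda^r=1$. Again Step 3 applies.

Suppose finally that $Y\setminus\Sigma\cong\mathbb C$ and $C_w$ is bounded. Complex conjugation preserves $K$ and $\Sigma$, so $\bar\zeta$ is an affine function of $\zeta$. Replacing $\zeta$ by its real or imaginary part, we may take it to be real on $C_w$. It is bounded there, because the nonconstant polynomial $F_{x_0}(\zeta)$ is.

So $\zeta$ attains a maximum on the compact real normalisation of $C_w$. Two arcs on either side of the maximum give an analytic diffeomorphism $\psi\ne\mathrm{id}$ with $\zeta\circ\psi=\zeta$. Then $F_x\circ\psi=F_x$ for all $x\in C_a\cup C_b$, and $w$ is foldable. ∎

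### 4.2 Separating the variables

Let $G$ be unbalanced, let $p$ be generic, and let $q$ be equivalent to $p$. By Lemma 6 the edge lengths have transcendence degree $|V|$, so $q$ is also generic.

Choose $|V|$ independent edge functions. They are local coordinates at both $p$ and $q$, so they define a local analytic diffeomorphism $\Phi$ with $\Phi(p)=q$. This map is semialgebraic over $k$. The equations $f_e\circ\Phi=f_e$, $e\in E$, hold at $p$, and hence on a small product of arcs around $p$. We work on that product.

Put
$$D(u)=\{v\in V:\ \partial\Phi_u/\partial x_v\not\equiv0\}.$$
Call $u$ *tame* if $D(u)\subseteq\{u\}$, and *wild* otherwise. Differentiating $f_e\circ\Phi=f_e$ shows that $\partial\Phi/\partial x_v$ restricts to an infinitesimal flex of $G-v$ at $\Phi(x)$. This gives two rules.

- **(D1)** If $P$ is a path from $a$ to $u$, then $D(u)\subseteq D(a)\cup V(P)$.
- **(D2)** If $u$ lies in a connected unbalanced subgraph $H$, then $D(u)\subseteq V(H)$.

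Rule (D2) is in the spirit of Tanigawa's use of vertex-redundant rigidity [12].

**Proposition 12.** *Suppose $G$ is unbalanced, satisfies (P), has no balanced leaf block, and is not a necklace. Then one of the following holds.*

- **(A)** *Every wild vertex is foldable. Each component $H$ of the subgraph induced by the wild vertices has a unique neighbour $v$ outside $H$, and $G[H+v]$ is unbalanced.*
- **(B)** *There are vertices $a\ne b$ with $D(a),D(b)\subseteq\{a,b\}$ such that every other vertex is foldable or meets only aligned edges.*

*Proof.* We first study the following situation. Let $S\subset V$, and let $H$ be a component of $G-S$ consisting of wild vertices. Suppose that $D(s)\subseteq S$ for $s\in S$, and $D(w)\subseteq S\cup\{w\}$ for $w\in H$.

Write $\lambda=x_S$ and $\phi^\lambda_w=\Phi_w(\cdot,\lambda)$. Differentiating any edge equation at $w$ with respect to $x_w$ shows that $\phi_w^\lambda$ is a diffeomorphism between arcs. So $(\phi_w^\lambda)_{w\in H}$ is a local symmetry of $H$.

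**Claim.** *If $|H|\ge2$, then either every vertex of $H$ is foldable, or $H$ is aligned and every $\phi_w^\lambda$ is an isometry of $C_w$.*

Let $uw$ be an edge of $H$. Differentiate $f_{uw}(\phi_u^\lambda x,\phi_w^\lambda y)=f_{uw}(x,y)$ with respect to a coordinate of $\lambda$ on which $\phi_u^\lambda$ depends. This shows that $uw$ is degenerate, hence aligned or perpendicular. If all edges of $H$ are aligned, the second alternative holds.

Otherwise let $w$ meet a perpendicular edge of $H$, with foot $c$. Then $\phi_w^\lambda$ has centres $(c,c)$. If it were affine for an open set of $\lambda$, Lemma 8 would make $w$ tame. So it is non-affine for a dense set of $\lambda$. Consequently $w$ meets no aligned edge of $H$, and by Lemma 8 all its edges in $H$ have foot $c$.

Let $\pi$ be the orthogonal projection to $C_w$. An edge $sw$ with $s\in S$ gives $\phi_w^\lambda$ the centres $(\pi x_s,\pi\Phi_s(\lambda))$. By Lemma 8, $\pi x_s=c$ for a dense set of $\lambda$, so $\pi(C_s)=\{c\}$. Thus $w$ is foldable. The argument propagates through the connected graph $H$, which proves the claim.

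**Case 1: some vertex is tame.** Let $H$ be a component of the subgraph induced by the wild vertices. Applying (D1) from both ends shows that a path between distinct tame vertices consists of tame vertices. So $H$ has a unique outside neighbour $v$, and $H$ is a component of $G-v$.

The graph $H$ is balanced. Otherwise, take a shortest path $P$ from $v$ to an unbalanced cycle $Z\subseteq H$, ending at $w$. Then $D(w)\subseteq V(P)\cap V(Z)=\{w\}$, although $w$ is wild.

The vertex $v$ lies in only one block of $G[H+v]$. Any other block lies in $H$ and would give a balanced leaf block of $G$. So $G[H+v]$ is a single block. It is either $G$ or a leaf block, and is therefore unbalanced.

In particular $|H|\ge2$, and each $w\in H$ lies on a cycle through $v$. By (D1), $D(w)\subseteq\{v,w\}$. So the claim applies with $S=\{v\}$.

Suppose its second alternative holds. By (P), $C_v$ lies in a mirror $\Pi$ of $H$. Let $w\in H$ be adjacent to $v$. The isometry $\phi_w^\lambda$ sends the unique point of $C_w$ nearest to $x_v$ to the point nearest to $\Phi_v(x_v)$. Both points lie in the finite set $C_w\cap\Pi$. There are only finitely many such isometries of $C_w$, so $\phi_w^\lambda$ is independent of $\lambda$. This contradicts the wildness of $w$. Hence (A) holds.

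**Case 2: every vertex is wild.** Each side of a cut vertex contains an unbalanced leaf block, so a cut vertex would be tame by (D2). Thus $G$ is 2-connected.

Choose any vertex $u$, then $b\in D(u)\setminus\{u\}$, and then $a\in D(b)\setminus\{b\}$. By (D2), both $G-b$ and $G-a$ are balanced. Applying (D2) to the three cycles of Lemma 7(2) gives $D(a),D(b)\subseteq S:=\{a,b\}$. Every other vertex $w$ lies on an $a$–$b$ path, so $D(w)\subseteq S\cup\{w\}$ by (D1).

Since $a$ is wild, $\Phi_a(p_a,x_b)$ sweeps out an arc of $C_a$ as $x_b$ varies. The same holds with $a$ and $b$ exchanged. We use this to prove the following.

> (∗) If $C_w$ is a line or circle and all the $\phi_w^\lambda$ are isometries, then every edge from $w$ to $S$ is aligned.

For an edge $aw$ we have $F_{\Phi_a(p_a,x_b)}\circ\phi_w^\lambda=F_{p_a}$ on $C_w$. So for all $x$ in an arc of $C_a$, the functions $F_x$ have the same minimum, and for a circle also the same maximum. Hence $f_{aw}=h(t_w-\theta(x))$ for a single function $h$ and an analytic function $\theta$. Thus $aw$ is degenerate. It is not perpendicular, because the distance from $x$ to $C_w$ is constant on an arc. Edges $bw$ are treated in the same way, which proves (∗).

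Now let $H$ be a component of $G-S$. If $|H|\ge2$, the claim and (∗) give what (B) requires. So let $H=\{w\}$. Its neighbours are $a$ and $b$.

Suppose $C_w$ is a line, with projection $\pi$. If $\pi x_a=\pi x_b$ identically, then $w$ is foldable. Otherwise Lemma 8 shows that $\phi_w^\lambda$ is an isometry for a dense set of $\lambda$, hence for all $\lambda$. Then (∗) applies.

Suppose $C_w$ is not a line. Change $p$ only in the coordinate $x_b$. For all but countably many values, the resulting framework and its image under $\Phi$ are generic. The maps $\phi_w^\lambda$ then supply the hypothesis of Lemma 11. By that lemma and symmetry, either $w$ is foldable or both its edges are degenerate. In the latter case both are aligned. Hence (B) holds. ∎

*Proof of sufficiency in Theorem 1.* By (R), $G$ is unbalanced. By (S) and the absence of apexes, no vertex is foldable.

A leaf block is not an edge by (R), and is not aligned by (P). It is not Dixon, because no vertex is foldable. Similarly, if $G$ were a necklace, no bead could be an edge or a Dixon graph, and $G$ would be aligned. So Proposition 12 applies to any generic $p$ and any equivalent $q$.

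In alternative (B), every edge other than $ab$ is aligned, contrary to (R). So (A) holds, and all vertices are tame. Then $\Phi$ is a local symmetry, and (S) gives $q\in\Gamma p$. ∎

## 5. Lines, plane curves, and curves on no quadric

In the plane, the exceptional pairs below are those found by Pach and de Zeeuw [11] for distinct distances; see also Charalambides [3]. The reduction to affine maps of conics is similar to the one in [11].

**Lemma 13.** *Let $C,C'$ be two lines, two curves in $\mathbb R^2$, or two curves lying on no quadric. Suppose they are not perpendicular lines. Then every local symmetry $(\phi,\psi)$ of the pair is the restriction of one isometry preserving both curves. If the pair is degenerate, it is aligned.*

*Proof.* Parametrise the arcs by $x(s)$ and $y(t)$. The mixed derivative of the squared distance identity gives
$$(\phi x)'(s)\cdot(\psi y)'(t)=x'(s)\cdot y'(t).\tag{1}$$
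By irreducibility, an invertible affine map that sends an arc of a curve into that curve preserves the curve.

Suppose first that $C$ is a line. The right side of (1) is not identically zero, so $\phi$ is affine. Comparing coefficients of $s^2$ shows that $\phi$ is an isometry of $C$. If $C'$ is a line, the same holds for $\psi$, and the resulting distance-preserving map of $C\cup C'$ extends to an isometry.

If $C'$ is not a line, then $d=2$. Extend $\phi$ to an isometry $\gamma$ of the plane. Then $\gamma^{-1}\psi(y)$ is $y$ or its reflection in $C$. By analyticity the same alternative holds for all $y$, as required.

Now suppose neither curve is a line, so every arc of either curve spans $\mathbb R^d$ affinely. By (1), $\phi$ and $\psi$ are restrictions of invertible affine maps. Let $M$ be the linear part of $\phi$. For fixed $y$, the polynomial $|\phi x-\psi y|^2-|x-y|^2$ vanishes on $C$ and has quadratic part $B=M^{\mathsf T}M-I$. If $B=0$, then $\phi$ is an isometry, and $\psi=\phi$ because a point is determined by its distances to $C$.

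If $B\ne0$, then $C$ lies on a quadric, so $d=2$. Iterating gives $|\phi^nx-\psi^ny|=|x-y|$ on $C\times C'$ for all $n\in\mathbb Z$. So the powers of $M$ are bounded, and $M$ has singular values $\sigma,\sigma^{-1}$ with $\sigma\ne1$. Then $C$ is a hyperbola $(x-o)^{\mathsf T}B(x-o)=r\ne0$. Since $\phi$ preserves it, $M^{\mathsf T}BM=B$, and so $B=I-(MM^{\mathsf T})^{-1}$. Taking traces gives
$$\sigma^2+\sigma^{-2}-2=2-\sigma^2-\sigma^{-2},$$
which is impossible. This proves the first assertion.

If the pair is degenerate, the flows of $\alpha\partial_s$ and $\beta\partial_t$ give uncountably many local symmetries. So a one-parameter group of isometries preserves both curves and moves at least one. Two lines must then be parallel, since otherwise their closest points are fixed. Two plane curves must be parallel lines or concentric circles.

In the third case, let $x\mapsto Ax+b$ be the generating vector field. The function $|Ax+b|^2$ is constant on orbits. So the moved curve lies on a quadric if $A\ne0$, and is a line if $A=0$. Both are excluded. ∎

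So $G$ is admissible in each of the three settings.

**In these settings, every local symmetry of a connected unbalanced graph is a patchwork.** Suppose $\phi_v$ is not the restriction of an isometry. By Lemmas 13 and 8, all edges at $v$ are perpendicular with one foot $c$, and
$$(\phi_v(t)-c)^2-(t-c)^2=\kappa_v\ne0 .$$
At each neighbour $u$ the corresponding constant is $-\kappa_v$, so $\phi_u$ is not an isometry either. By connectivity, $G$ is a Dixon graph whose two sides are given by the sign of $\kappa$. This contradicts the assumption that $G$ is unbalanced.

Now suppose there is no apex and some generic $p$ is globally rigid. Then (R) and (P) hold by Section 3. If there is a nontrivial patchwork, then there is one defined over $k$, and by genericity it sends $p$ outside $\Gamma p$. So every patchwork is trivial. Together with Theorem 1, this proves Theorem 3(1) and the same statement for lines in $\mathbb R^d$.

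*Proof of Theorem 2.* Consider the two maps of a patchwork at the ends of an edge.

- On an aligned edge, they are the same map $t\mapsto\pm t+\tau$.
- On a perpendicular edge, the only condition is that each fixes its foot.
- On any other edge, they are both the identity or both the reflections in the closest points, by Lemma 13 and (1).

Every cluster contains an end of a non-aligned edge, and the map there has a fixed point. So on each cluster a patchwork is the identity or the reversal. The choices on different clusters are independent. This proves the characterisation.

For the algorithm, a graph is balanced exactly when each block is an edge, is aligned, or is Dixon. Reversibility is a linear system in the points $o_v$. A reversal is trivial exactly when it preserves $|x_u-x_v|^2$ for all pairs of vertices. All of these, and (P), can be checked in polynomial time. ∎

In general position there is no apex and only one cluster. If that cluster is reversible, only two lines occur, and the reversal is trivial. So Theorem 2 contains the theorem of [6].

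*Proof of Theorem 3(2)–(4).* If no curve is a line, every curve spans $\mathbb R^d$. Then there is no apex, no perpendicular edge, and no curve inside a mirror. By Lemma 13, the isometries of a patchwork agree along every edge, so the patchwork is trivial. This gives (2).

If also no edge is aligned, every cycle is unbalanced. Then (R) says that $G$ has minimum degree at least two and is not a cycle. An aligned component of $G-v$ would be a vertex of degree one. This gives (3).

If $w$ is an apex, then $d=2$ and the curves of all other vertices equal one line. If $p$ is globally rigid, (P) holds by Lemma 9, so $C_w$ is also a line. This gives (4). ∎

## 6. Arbitrary lines, with apexes allowed

In this section all the $C_v$ are lines. By Lemma 9 a balanced graph has no globally rigid generic framework, so we assume that $G$ is unbalanced.

Let $N$ be the set of non-apex vertices, and put $t=(t_v)_{v\in N}$. For an apex $w$, all other lines project to one point of $C_w$, which $\Gamma$ fixes. Take that point as origin and put $y_w=t_w^2$. The reflection $t_w\mapsto-t_w$ belongs to $\Gamma$. Composing with these reflections shows:

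> (†) An element of $\Gamma$ that moves the line of one vertex of $N$ moves the lines of at least two vertices of $N$.

Each edge function has the form $f_e=l_e(y)+g_e(t)$, with $l_e$ linear and $\deg g_e\le2$. Let $\mathcal Q$ be the space of polynomials in $t$ alone that are linear combinations of $1$ and the $f_e$.

Form a *core* $G^\circ$ as follows. As long as there is a balanced leaf block whose non-cut vertices are all apexes, delete those vertices. The core is connected and unbalanced, and it contains $N$. Let $J$ be the set of vertices of $N$ that meet a non-aligned edge of $G^\circ$.

**Theorem 4.** *For arbitrary lines in $\mathbb R^d$, an unbalanced graph $G$ is generically globally rigid if and only if the following hold.*

- **(L1)** *$G^\circ$ satisfies (P), has no balanced leaf block, and is not a necklace with three or more joints in $N$.*
- **(L2)** *Every tuple of isometries of the lines $C_v$, $v\in N$, that preserves each member of $\mathcal Q$ is induced by $\Gamma$.*
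- **(L3)** *Suppose $J=\{a,b\}$ has exactly two elements. Let $\mathcal Q_{ab}$ consist of the members of $\mathcal Q$ involving only $t_a,t_b$, together with $|x_a-x_b|^2$ if $N\ne J$. Consider the pairs $\mu,\eta\in\mathbb R^2$ such that $\eta\ne0$, $\mu$ is not the centre of a half-turn of the $(t_a,t_b)$-plane induced by $\Gamma$, and*
$$\nabla Q(\mu)\cdot\eta=0\quad\text{for all }Q\in\mathcal Q_{ab}.$$
*These pairs give only finitely many lines $\mu+\mathbb R\eta$.*

Condition (L3) is vacuous unless $|J|=2$. It concerns a single linear system of plane conics, whatever the size of $G$.

### 6.1 Reformulation

Generic global rigidity is equivalent to the following statement.

> (‡) If $t$ is generic, $t'$ is real, and $Q(t')=Q(t)$ for all $Q\in\mathcal Q$, then $t'\in\Gamma t$.

Indeed, the equalities in (‡) say exactly that the linear system $l_e(\omega)=g_e(t)-g_e(t')$, $e\in E$, has a solution $\omega$. By Lemma 6 the solution is unique. Choosing $y$ generic and large makes both $y$ and $y+\omega$ positive, which gives equivalent real frameworks. Conversely, $t'=t$ forces $y'=y$, and the signs of the apex coordinates can be changed within $\Gamma$.

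Passing to the core does not change $\mathcal Q$. Each deleted block is a Dixon graph. Since it is bipartite, a combination of its edge functions in which the deleted variables cancel also cancels the term of the cut vertex.

Assume (L1). Then (P) has the following consequences.

- If $|J|\le1$, then $N=J$.
- If $J=\{a,b\}\ne N$, then $G^\circ[N]+ab$ is 2-connected, and $G^\circ[N]$ is connected and aligned.

For $J=\emptyset$ the first statement holds because $G^\circ$ is connected and not aligned. In the other cases, a failure gives an aligned component of some $G^\circ-v$ that is joined to $v$ by aligned edges.

So when $|J|=2$, each element of $\Gamma$ acts on $(t_a,t_b)$ as the identity or as a half-turn; for $N=J$ this is (†). For a quadratic $Q$ we have $Q(\mu+\eta)-Q(\mu-\eta)=2\nabla Q(\mu)\cdot\eta$. Hence the points $\mu+\eta$ arising in (L3) are exactly the points not determined up to $\Gamma$ by $\mathcal Q_{ab}$.

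These points form a semialgebraic set over $k$. It has interior exactly when infinitely many lines occur. Thus **(L3) says that $\mathcal Q_{ab}$ determines every generic $(t_a,t_b)$ up to $\Gamma$.**

Finally, a vertex of $G^\circ$ is foldable exactly when all its edges are perpendicular with one foot. So (L2) and (†) imply that **no vertex of $N$ is foldable in $G^\circ$.**

### 6.2 Necessity

Assume (‡). Condition (L2) follows from the finiteness of $\Gamma$ and the density of generic points.

The proof of Lemma 9 gives (P) for $G^\circ$, since the vertices involved in a violation of (P) lie in $N$. A non-aligned balanced leaf block of $G^\circ$ has a non-cut vertex in $N$. That vertex can be moved alone, contrary to (†) and (‡).

Suppose $G^\circ$ is a necklace whose joints in $N$ are $u_1,\dots,u_m$ in cyclic order, with $m\ge3$. All non-joint vertices of Dixon beads are foldable, and so are apexes. Eliminate the variables between $u_i$ and $u_{i+1}$. This leaves a polynomial $Q_i(t_i,t_{i+1})$ of one of three types:

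- *definite*, with positive definite quadratic part;
- *parallel*, equal to $(t_i-t_{i+1})^2$;
- *hyperbolic*, equal to $(t_i-c_i)^2-(t_{i+1}-c_i')^2$, where $c_i,c_i'$ are feet.

The $Q_i$ are algebraically independent, because the necklace is unbalanced. Any change of $(t_1,\dots,t_m)$ preserving the $Q_i$ extends to a change of $t$ preserving $\mathcal Q$. By (†), each nontrivial element of the group induced by $\Gamma$ on $\mathbb R^m$ moves at least two coordinates.

Let $X$ be a fibre of $(Q_1,\dots,Q_{m-1})$ over algebraically independent values. As in Lemma 10, $X$ is a one-manifold on which the induced group acts freely. Then $Q_m|_X$ has no strict local extremum. Otherwise, two nearby points on opposite sides of it, with a common generic value of $Q_m$, would contradict (‡).

*Case 1: some $Q_i$ is definite.* Relabel cyclically so that it is $Q_1$, and take $X$ through a generic point. Then $X$ is compact. The analytic function $Q_m$ is nonconstant on the component of that point, so it has a strict local maximum. This is a contradiction.

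*Case 2: no $Q_i$ is definite, and one is parallel.* Relabel so that $Q_m=(t_m-t_1)^2$. On the hyperplane $t_m=t_1$, the polynomials $Q_1,\dots,Q_{m-1}$ form a shorter cycle. Its gain is the product of $(t_i-c_i)/(t_{i+1}-c_i')$ over the hyperbolic $Q_i$, of which there is at least one.

This gain can be identically $1$ only if $Q_1,\dots,Q_{m-1}$ are all hyperbolic with matching feet. That would make $u_2$ foldable. So these polynomials have nonzero Jacobian on the hyperplane. The fibre $X$ through a generic point of the hyperplane therefore lies over algebraically independent values and crosses the hyperplane transversally. There $Q_m|_X$ has a strict local minimum, a contradiction.

*Case 3: every $Q_i$ is hyperbolic.* No $u_i$ is foldable, so $c'_{i-1}\ne c_i$. Since $\Gamma$ fixes both feet, it acts trivially on $\mathbb R^m$. For $z\in\mathbb R^m$ with distinct entries, put
$$r_i=\frac{z_i-z_{i-1}}{c_{i-1}'-c_i},\qquad t_i^\pm=c_i+\frac{z_i}{r_i}\pm r_i=c'_{i-1}+\frac{z_{i-1}}{r_i}\pm r_i .$$
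Then $Q_i(t^+)-Q_i(t^-)=4z_i-4z_i=0$. The Jacobian determinant of $(Q_i)$ at $t^\pm$ is a nonzero multiple of
$$\prod_i(z_i\pm r_i^2)-\prod_i(z_i\pm r_{i+1}^2).$$

All the factors are irreducible polynomials in $z$. Since $m\ge3$, the factor $z_1\pm r_1^2$ is proportional to no factor of the second product. So both determinants are nonzero for some $z$. By the inverse function theorem, each generic point near $t^+$ shares its values of the $Q_i$ with a point near $t^-\ne t^+$. This contradicts (‡), and completes the proof of (L1).

For (L3), any change of $(t_a,t_b)$ preserving $\mathcal Q_{ab}$ extends to $N$. If $N\ne J$, the extension is a single map $t\mapsto\pm t+\tau$. It preserves $\mathcal Q$, because $\mathcal Q$ is spanned by the functions of aligned edges and by polynomials in $t_a,t_b$. So (‡) implies (L3).

### 6.3 Sufficiency

Assume (L1)–(L3). Let $q$ be equivalent to a generic $p$, and let $t'$ and $t$ be their coordinates on $N$. It suffices to show that $t'\in\Gamma t$. If $J=\emptyset$, there is nothing to prove.

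*Suppose $|J|=1$.* Then $|N|=1$. By Lemma 6, $\mathcal Q$ contains a nonconstant polynomial over $k$ of degree at most two. So $t'=t$, or $t'=c-t$ with $c\in k$. In the latter case the reflection preserves $\mathcal Q$ by genericity, and (L2) applies.

*Suppose $J=\{a,b\}$.* If $N=J$, apply (L3). Otherwise we first show that $|t_a'-t_b'|=|t_a-t_b|$.

If $G^\circ$ is a necklace, it has at most two joints in $N$, and hence only one aligned bead. That bead is $G^\circ[N]$, and Proposition 5(1) gives the equality.

If $G^\circ$ is not a necklace, apply Proposition 12 to it. The vertices $a,b$ are not foldable and meet non-aligned edges. So in either alternative, $\Phi_a$ and $\Phi_b$ depend only on $t_a,t_b$. Along an $a$–$b$ path $w_0\dots w_r$ in $G^\circ[N]$,
$$\Phi_a-\Phi_b=\sum_i\epsilon_i(t_{w_{i-1}}-t_{w_i}),\qquad\epsilon_i=\pm1 .$$
The inner variables must cancel, so all the signs agree. The equality follows.

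By (L3), after applying an element of $\Gamma$ we have $t'_a=t_a$ and $t_b'=t_b$. Proposition 5(1), applied to $G^\circ[N]+ab$, now gives $t'=t$.

*Suppose $|J|\ge3$.* In a necklace every vertex of $J$ would be a joint, so $G^\circ$ is not a necklace. Apply Proposition 12 to $G^\circ$. Alternative (B) would force $|J|\le2$. So (A) holds, and every $v\in N$ is tame. We show that each such $\Phi_v$ is an isometry.

If all neighbours of $v$ are tame, then $v$ meets a non-perpendicular edge or has two different feet. Lemma 13 or Lemma 8 then applies.

Otherwise $v$ is adjacent to a component $H$ of wild vertices, all of which are apexes. Since $G^\circ[H+v]$ is unbalanced, its edge functions have Jacobian rank $|H|+1$. Eliminating the $|H|$ linear variables $y_w$ leaves a nonconstant polynomial in $t_v$ of degree at most two. The map $\Phi_v$ preserves it, so $\Phi_v$ is the identity or a reflection.

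The tuple $(\Phi_v)_{v\in N}$ preserves $\mathcal Q$. By (L2), $t'\in\Gamma t$. This proves Theorem 4. ∎

**Example 14 (global rigidity need not be a generic property).** Take the 4-cycle $u_1u_2u_3w$ in the plane, with $u_1,u_2,u_3$ on the first coordinate axis and $w$ on the second. Here $w$ is an apex. Put $\Delta=t_1-2t_2+t_3$.

Up to $\Gamma$, an equivalent framework satisfies
$$t_3'-t_1'\in\{t_3-t_1,\ \Delta\},\qquad t_3'^2-t_1'^2=t_3^2-t_1^2 .$$
For generic $p$, the first choice gives $p$. The second gives
$$t_1'=\frac12\Big(\frac{t_3^2-t_1^2}{\Delta}-\Delta\Big),\qquad t_w'^2=t_w^2+t_1^2-t_1'^2 .$$
So a generic $p$ is globally rigid exactly when $t_1'^2>t_1^2+t_w^2$. This inequality holds as $\Delta\to0$ with $t_1,t_3,t_w$ fixed, and it fails for large $|t_w|$. Both behaviours therefore occur at generic frameworks.

## References

1. T. Aldape, J. Liu, G. Pylypovych, A. Sheffer, M.-Q. Vo, *Distinct distances in $\mathbb R^3$ between quadratic and orthogonal curves*, arXiv:2303.10229.
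2. J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
3. M. Charalambides, *Distinct distances on curves via rigidity*, arXiv:1307.0870.
4. R. Connelly, *Generic global rigidity*, Discrete Comput. Geom. 33 (2005), 549–563.
5. J. Cruickshank, H. Guler, B. Jackson, A. Nixon, *Rigidity of linearly-constrained frameworks*, arXiv:1804.00411.
6. J. Cruickshank, F. Mohammadi, H. J. Motwani, A. Nixon, S. Tanigawa, *Global rigidity of line constrained frameworks*, arXiv:2208.09308.
7. Z. Deniz, H. Guler, A. Nixon, *On generic linearly constrained frameworks*, arXiv:2605.17544.
8. A. C. Dixon, *On certain deformable frameworks*, Messenger Math. 29 (1899), 1–21.
9. H. Guler, B. Jackson, A. Nixon, *Global rigidity of 2-dimensional linearly constrained frameworks*, arXiv:1906.10926.
10. B. Hendrickson, *Conditions for unique graph realizations*, SIAM J. Comput. 21 (1992), 65–84.
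11. J. Pach, F. de Zeeuw, *Distinct distances on algebraic curves in the plane*, arXiv:1308.0177.
12. S. Tanigawa, *Sufficient conditions for the global rigidity of graphs*, arXiv:1403.3742.
13. T. Zaslavsky, *Biased graphs I, II*, J. Combin. Theory Ser. B 47 (1989), 32–52, and 51 (1991), 46–72.
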